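# Truthfulness and Weighted Completion Time on Selfish Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** When machines have private speeds, a scheduling rule can be made truthful only if speeding up a machine never reduces its work. Archer and Tardos showed in 2001 that this rules out minimising total weighted completion time exactly. To our knowledge, no truthful mechanism has since been shown to come within a constant factor of the optimum. We give a polynomial-time mechanism that is truthful in expectation and has approximation ratio 1.89, even when job sizes vary arbitrarily across machines. It cuts each machine into layers of speed and solves a convex program in which a faster machine is a slower one with additional layers. We then give a deterministic truthful $(13.5+\varepsilon)$-approximation for related machines. Finally, we show that randomisation cannot bring the ratio below $39/38$.

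**Keywords:** truthful mechanisms, related machines, weighted completion time, monotone algorithms

## 1. Introduction

In a scheduling market, a planner holds a set of jobs and pays the owners of machines to process them. Each owner knows the speed of her machine and will misreport it if that raises her profit. Archer and Tardos [2001] showed that payments can remove this incentive exactly when the allocation rule is *monotone*: a machine that reports a higher speed receives at least as much work. The planner therefore needs a monotone rule that produces good schedules.

For objectives that depend only on machine loads, this problem is well understood. The makespan and the $\ell_p$ norms of the loads have monotone optimal rules and monotone approximation schemes [Dhangwatnotai et al. 2011; Christodoulou and Kovács 2013; Epstein et al. 2016].

Total weighted completion time behaves differently. An optimal schedule may give a short, urgent job to a fast machine and a long, unimportant job to a slow one, so a machine can lose work by speeding up. Archer and Tardos turned this observation into a lower bound of $2/\sqrt3$ for deterministic truthful mechanisms, regardless of running time. Giving every job to the fastest of $m$ machines is monotone and has ratio $m$. To our knowledge, it has remained open whether any truthful mechanism, deterministic or randomised, has a ratio independent of the size of the instance. We show that both kinds do.

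Our first and main result is a polynomial-time mechanism that is truthful in expectation and has expected cost at most 1.89 times the optimum. It applies even when each job has a different, publicly known size on each machine. For comparison, the classical convex programming algorithm for that problem ignores incentives and has ratio $3/2$ [Sethuraman and Squillante 1999; Skutella 2001].

The idea is to replace each machine by a stack of thin layers, each of which charges a job its own entry fee. Speeding up a machine adds layers and leaves the existing ones unchanged. This lets us compare equilibrium job prices before and after the change, and those prices determine each machine's work.

Our second result is a deterministic truthful $(13.5+\varepsilon)$-approximation for related machines. It is a short reduction to the monotone $\ell_2$ scheme of Epstein et al. [2016].

Our third result adapts the example of Archer and Tardos to randomised mechanisms. Together, these results show that the best truthful ratio on related machines is a constant strictly larger than one, with or without randomisation. We do not determine either constant exactly.

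## 2. Preliminaries

We use the following model.

- There are $m\ge2$ machines and $n$ jobs. Job $j$ has weight $w_j>0$, and size $p_{ij}>0$ on machine $i$. These data are rational and public. The machines are *related* if $p_{ij}=p_j$ for all $i$.
- Machine $i$ has a private speed $s_i>0$ and processes job $j$ in time $p_{ij}/s_i$.
- The *cost* of a schedule is $\sum_j w_jC_j$, where $C_j$ is the completion time of job $j$. The minimum cost is OPT.
- The *work* of a machine is the total size of its jobs. Its owner's profit is her payment minus her processing time.
- We write $W_i$ for the expected work of machine $i$. A rule is *monotone* if $W_i$ is nondecreasing in the reported $s_i$ when the other reports are fixed.
- A mechanism is *truthful in expectation* if reporting her true speed maximises each owner's expected profit, whatever the others report.

We rely on the standard characterisation of truthfulness.

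**Proposition 2.1** ([Myerson 1981; Archer and Tardos 2001]). *Every mechanism that is truthful in expectation has a monotone rule. Conversely, take a monotone rule and regard $W_i$ as a function of the bid $b=1/s_i$. If the integrals are finite, the payments*
$$bW_i(b)+\int_b^\infty W_i(y)\,dy \tag{2.1}$$
*make the rule truthful in expectation and give truthful owners nonnegative expected profit.*

Each machine processes its jobs in nonincreasing order of *density* $d_{ij}=w_j/p_{ij}$, which is optimal [Smith 1956]. Following Cole et al. [2011], we express the resulting cost through inner products in $L^2(0,\infty)$. Let
$$a_{ij}=p_{ij}\mathbf 1_{(0,d_{ij})},\qquad c_{ij}=\|a_{ij}\|^2=w_jp_{ij}.$$
Then $\langle a_{ij},a_{ik}\rangle=\min\{w_jp_{ik},\,w_kp_{ij}\}$. The cost of a set $S$ of jobs on machine $i$ is therefore
$$\frac1{s_i}\Bigl(\sum_{j\in S}c_{ij}+\sum_{\substack{j,k\in S\\ j<k}}\langle a_{ij},a_{ik}\rangle\Bigr)=\frac1{2s_i}\Bigl(\Bigl\|\sum_{j\in S}a_{ij}\Bigr\|^2+\sum_{j\in S}c_{ij}\Bigr). \tag{2.2}$$

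## 3. Proposed Mechanism

Let $\gamma=501/500$. The *level* of machine $i$ is $\ell_i=\lfloor\log_\gamma s_i\rfloor$. The machine has one *layer* for each integer $h\le\ell_i$, of width
$$v_h=\gamma^h-\gamma^{h-1}.$$
The widths add up to the rounded speed $\gamma^{\ell_i}$.

A *fractional assignment* is a finitely supported family $x_{ijh}\ge0$, indexed by $h\le\ell_i$, with $\sum_{i,h}x_{ijh}=1$ for every job $j$. Its *congestion* on layer $(i,h)$ and its *value* are
$$T_{ih}=\frac1{v_h}\sum_jx_{ijh}a_{ij},\qquad
\operatorname{val}(x)=\sum_{i,h}\Bigl(\frac{v_h}2\|T_{ih}\|^2+\gamma^{-h}\sum_jc_{ij}x_{ijh}\Bigr). \tag{3.1}$$
Thus layer $h$ becomes congested like a machine of speed $v_h$. It also charges job $j$ an entry fee $\gamma^{-h}c_{ij}$, which is the cost of running that job alone at speed $\gamma^h$.

Let $R=(\sum_{i,j}p_{ij})/\min_{i,j}p_{ij}$, let $H=\lceil\log_\gamma(502R)\rceil$, and let $\ell_{\max}=\max_i\ell_i$. The *layered mechanism* is as follows.

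1. Minimise $\operatorname{val}(x)$ over fractional assignments that use only layers with $h>\ell_{\max}-H$.
2. Independently for each job $j$, choose machine $i$ with probability $\sum_hx_{ijh}$.
3. Sequence each machine by density, and pay according to (2.1).

**Theorem 3.1.** *The layered mechanism runs in polynomial time, is truthful in expectation, and has expected cost at most $1.89\,\mathrm{OPT}$.*

Both truthfulness and the cost bound are proved using prices. Given a fractional assignment $x$ and a vector $\mu\in\mathbb R^n$, we call $(x,\mu)$ an *equilibrium* if, for all $i,j$ and all $h\le\ell_i$,
$$\mu_j\le\langle a_{ij},T_{ih}\rangle+\gamma^{-h}c_{ij},\qquad\text{with equality if }x_{ijh}>0. \tag{3.2}$$
In words, each job ranks the layers by congestion cost plus entry fee and uses only the best ones. Multiplying by $x_{ijh}$ and summing over jobs gives
$$\sum_j\mu_jx_{ijh}=v_h\|T_{ih}\|^2+\gamma^{-h}\sum_jc_{ij}x_{ijh}. \tag{3.3}$$

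**Lemma 3.2.** *The assignment found in Step 1 is part of an equilibrium. The payments are finite, and both the assignment and the payments can be computed exactly in polynomial time.*

*Proof.* On the layers used in Step 1, (3.2) is the first-order optimality condition. On the remaining layers the entry fee alone is at least $\mu_j$. Appendix A gives the details. ∎

## 4. Prices and Monotonicity

This section establishes the incentive property of the mechanism.

**Theorem 4.1.** *All equilibria for given levels have the same works $W_i=\sum_{j,h}p_{ij}x_{ijh}$, and $W_i$ is nondecreasing in $\ell_i$.*

To see why layers help, consider the usual relaxation, in which a whole machine charges the fee $c_{ij}/s_i$. At fixed prices, raising $s_i$ makes large jobs relatively more attractive, and they can displace small ones. The machine's demand then rises for some jobs and falls for others. With layers, raising the speed only adds demand.

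The proof uses three lemmas. The first shows that work is an increasing function of prices.

**Lemma 4.2.** *In every equilibrium,*
$$W_i=\sum_{h\le\ell_i}v_h\max_j\Bigl(\frac{\mu_j-\gamma^{-h}c_{ij}}{w_j}\Bigr)^+. \tag{4.1}$$

*Proof.* Fix a layer, and put $z_j=\mu_j-\gamma^{-h}c_{ij}$ and $\tau=v_h^{-1}\sum_jp_{ij}x_{ijh}$. Since $T_{ih}\le\tau$ pointwise, (3.2) gives
$$z_j\le\langle a_{ij},T_{ih}\rangle\le w_j\tau\quad\text{for all }j.$$
If the layer is empty, then $\tau=0=\max_j(z_j/w_j)^+$. Otherwise, let $j$ be a job of least density among those using the layer. Then $T_{ih}=\tau$ on $(0,d_{ij})$, so both inequalities are tight for $j$. Again $\tau=\max_j(z_j/w_j)^+$. Summing $v_h\tau$ over the layers proves the claim. ∎

We next describe equilibrium prices as the minimisers of a potential. For $z\in\mathbb R^n$, define
$$E_i(z)=\min\bigl\{\tfrac12\|U\|^2:\ U\in L^2(0,\infty),\ \langle a_{ij},U\rangle\ge z_j\text{ for all }j\bigr\}.$$
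The feasible set is closed and convex, and it contains a large multiple of $\sum_ja_{ij}$, so the minimum is attained. The function $E_i$ is nondecreasing and vanishes when $z\le0$. With $c_i=(c_{ij})_j$, let
$$\Phi_\ell(\nu)=\sum_i\sum_{h\le\ell_i}v_hE_i(\nu-\gamma^{-h}c_i)-\sum_j\nu_j. \tag{4.2}$$
For each $\nu$, only finitely many terms are nonzero.

**Lemma 4.3.** *Let $(x,\mu)$ be an equilibrium for the levels $\ell$. Then $\mu$ minimises $\Phi_\ell$, and $(x,\nu)$ is an equilibrium for every minimiser $\nu$.*

*Proof.* This is convex duality for (3.1); see Appendix B. ∎

Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

**Lemma 4.4.** *The potential is submodular: $\Phi_\ell(\nu\vee\nu')+\Phi_\ell(\nu\wedge\nu')\le\Phi_\ell(\nu)+\Phi_\ell(\nu')$.*

*Proof.* It suffices to prove this for each $E_i$. Let $U_1,U_2$ attain $E_i(z),E_i(z')$, and put $V_r(y)=\int_0^yU_r$. The constraints read
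$$p_{ij}V_1(d_{ij})\ge z_j,\qquad p_{ij}V_2(d_{ij})\ge z'_j.$$
The functions $\max(V_1,V_2)$ and $\min(V_1,V_2)$ are locally absolutely continuous and vanish at zero. At almost every point, their two derivatives are $U_1$ and $U_2$ in some order. These derivatives are therefore feasible for $z\vee z'$ and $z\wedge z'$ respectively, and their squared norms add up to $\|U_1\|^2+\|U_2\|^2$. ∎

*Proof of Theorem 4.1.* By Lemma 4.3, any two equilibrium assignments for the same levels are supported by a common price vector. By Lemma 4.2 they have the same works.

Lowering every level by one leaves the works unchanged. Indeed, if we move the contents of each layer down by one, every congestion and every entry fee is multiplied by $\gamma$. Multiplying the prices by $\gamma$ then preserves (3.2).

Raising $\ell_i$ by one is therefore equivalent to lowering all the other levels by one. Let $\ell'$ be the result of the latter change, so that $\ell'_i=\ell_i$. We have $\Phi_\ell=\Phi_{\ell'}+N$, where
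$$N(\nu)=\sum_{k\ne i}v_{\ell_k}E_k(\nu-\gamma^{-\ell_k}c_k)$$
is nondecreasing. Let $\mu$ and $\mu'$ be equilibrium prices for $\ell$ and $\ell'$. By Lemma 4.4,
$$\Phi_{\ell'}(\mu\vee\mu')+\Phi_\ell(\mu\wedge\mu')\le\Phi_{\ell'}(\mu')+\Phi_{\ell'}(\mu)+N(\mu\wedge\mu')\le\Phi_{\ell'}(\mu')+\Phi_\ell(\mu).$$
Since $\mu$ minimises $\Phi_\ell$ and $\mu'$ minimises $\Phi_{\ell'}$, it follows that $\mu\vee\mu'$ also minimises $\Phi_{\ell'}$. By Lemma 4.3 it is an equilibrium price vector for $\ell'$.

Machine $i$ has the same layers under $\ell$ and $\ell'$, and $\mu\vee\mu'\ge\mu$. By (4.1), its work under $\ell'$ is at least its work under $\ell$. ∎

## 5. Approximation Guarantee

We now bound the expected cost ALG of the mechanism.

**Theorem 5.1.** $\mathrm{ALG}\le1.89\,\mathrm{OPT}$.

The lower layers of a machine charge higher entry fees than its true speed justifies. This makes it more expensive for the program to imitate an optimal schedule. It also means that the program overestimates the cost of its own solution, and our analysis recovers part of the loss in this way.

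We again use three lemmas. Write
$$\Lambda_{ih}=\sum_jc_{ij}x_{ijh},\qquad e_{ih}=\tfrac12\|T_{ih}\|^2.$$
The first lemma uses only the fact that no job prefers the layer just below its own.

**Lemma 5.2.** *In every equilibrium, $\Lambda_{ih}\ge\gamma^{2h-1}(e_{ih}-e_{i,h-1})$ for all $h\le\ell_i$.*

*Proof.* If $x_{ijh}>0$, then (3.2) for layers $h$ and $h-1$ gives
$$\langle a_{ij},T_{ih}-T_{i,h-1}\rangle\le(\gamma^{1-h}-\gamma^{-h})c_{ij}=v_h\gamma^{1-2h}c_{ij}.$$
Multiplying by $x_{ijh}/v_h$ and summing over $j$,
$$\gamma^{1-2h}\Lambda_{ih}\ge\langle T_{ih},T_{ih}-T_{i,h-1}\rangle=e_{ih}-e_{i,h-1}+\tfrac12\|T_{ih}-T_{i,h-1}\|^2.\qquad∎$$

To sum these inequalities, we describe all layers below the top one by a single step function. Put $\theta_i=\gamma^{\ell_i-1}$. For $u\in(0,1]$, define
$$F_i(u)=T_{ih}\quad\text{when }\gamma^{h-1}<u\theta_i\le\gamma^h.$$
For bounded measurable functions $F,G:(0,1]\to L^2(0,\infty)$, let
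$$Q(F,G)=\int_0^1(1+2u)\langle F(u),G(u)\rangle\,du-\Bigl\langle\int_0^1F,\int_0^1G\Bigr\rangle.$$
This symmetric bilinear form is positive semidefinite, because $\|\int F\|^2\le\int\|F\|^2$.

Our second lemma bounds the cost by the sum of the prices, less a quadratic correction.

**Lemma 5.3.** *Let $(x,\mu)$ be the equilibrium of Lemma 3.2. Then*
$$\mathrm{ALG}\le\sum_j\mu_j-\sum_i\frac{\theta_i}2Q(F_i,F_i).$$

*Proof.* Fix a machine and omit its index. The jobs are assigned independently and $s\ge\gamma^\ell$. By the left side of (2.2), the expected cost on this machine is at most
$$K=\gamma^{-\ell}\Bigl(\sum_h\Lambda_h+\frac12\Bigl\|\sum_hv_hT_h\Bigr\|^2\Bigr).$$
Let $M=\sum_{j,h}\mu_jx_{jh}$. The sum of $M$ over all machines is $\sum_j\mu_j$, so it suffices to show that $M-K\ge\frac\theta2Q(F,F)$. By (3.3),
$$M-K=\sum_h(\gamma^{-h}-\gamma^{-\ell})\Lambda_h+\sum_hv_h\|T_h\|^2-\frac1{2\gamma^\ell}\Bigl\|\sum_hv_hT_h\Bigr\|^2. \tag{5.1}$$

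For the first term, put $\psi(\sigma)=\sigma(1-\sigma/\theta)$. Then $(\gamma^{-h}-\gamma^{-\ell})\gamma^{2h-1}=\psi(\gamma^{h-1})$ and $\psi(\gamma^{\ell-1})=0$. Lemma 5.2 and summation by parts give
$$
\begin{aligned}
\sum_{h\le\ell}(\gamma^{-h}-\gamma^{-\ell})\Lambda_h
&\ge\sum_{h\le\ell}\psi(\gamma^{h-1})(e_h-e_{h-1})\\
&=\sum_{h<\ell}\bigl(\psi(\gamma^{h-1})-\psi(\gamma^h)\bigr)e_h\\
&=\frac\theta2\int_0^1(2u-1)\|F(u)\|^2\,du.
\end{aligned}
$$

The second term of (5.1) equals $\theta\int_0^1\|F\|^2+v_\ell\|T_\ell\|^2$.

For the third term, note that $\sum_hv_hT_h=\theta\int_0^1F+v_\ell T_\ell$ and $\gamma^\ell=\theta+v_\ell$. By convexity,
$$\frac1{2\gamma^\ell}\Bigl\|\sum_hv_hT_h\Bigr\|^2\le\frac\theta2\Bigl\|\int_0^1F\Bigr\|^2+\frac{v_\ell}2\|T_\ell\|^2.$$

Combining the three terms yields $M-K\ge\frac\theta2Q(F,F)+\frac{v_\ell}2\|T_\ell\|^2$. ∎

It remains to bound the prices. We will average (3.2) over the layers of the machine that a job uses in an optimal schedule. The averaging density is
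$$g(u)=3(1+2u)\bigl(u-\tfrac12\bigr)^+,$$
which equals $6u^2-\frac32$ on $[\frac12,1]$. Direct integration gives $\int_0^1g=1$ and
$$\kappa_1:=\int_0^1\frac{g(u)}u\,du=\frac94-\frac32\ln2<1.2103.$$
Our third lemma shows that the correction in Lemma 5.3 absorbs the resulting congestion term.

**Lemma 5.4.** *Let $\kappa_2=\frac{33}{32}+\frac9{64-32\ln3}<1.3433$. For all $A\in L^2(0,\infty)$, all $\theta>0$ and all $F$ as above,*
$$\int_0^1g(u)\langle A,F(u)\rangle\,du-\frac\theta2Q(F,F)\le\frac{\kappa_2}{2\theta}\|A\|^2.$$

*Proof.* We complete the square with respect to $Q$; see Appendix C. ∎

*Proof of Theorem 5.1.* Let $S_i$ be the jobs on machine $i$ in an optimal schedule. Put $A_i=\sum_{j\in S_i}a_{ij}$ and $D_i=\sum_{j\in S_i}c_{ij}$. Then $\|A_i\|^2\ge D_i$, and by (2.2),
$$\mathrm{OPT}=\sum_i\frac{\|A_i\|^2+D_i}{2s_i}.$$
For every $j\in S_i$ and $u\in(0,1]$, condition (3.2) implies
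$$\mu_j\le\langle a_{ij},F_i(u)\rangle+\frac{c_{ij}}{u\theta_i}.$$
Integrating against $g$ and summing over jobs,
$$\sum_j\mu_j\le\sum_i\Bigl(\int_0^1g(u)\langle A_i,F_i(u)\rangle\,du+\frac{\kappa_1D_i}{\theta_i}\Bigr).$$
Lemmas 5.3 and 5.4 now give
$$\mathrm{ALG}\le\sum_i\frac{\frac12\kappa_2\|A_i\|^2+\kappa_1D_i}{\theta_i}\le\Bigl(\kappa_1+\frac{\kappa_2}2\Bigr)\sum_i\frac{\|A_i\|^2+D_i}{2\theta_i}.$$
The last step uses $\kappa_1\ge\kappa_2/2$ and $\|A_i\|^2\ge D_i$. Since $\theta_i>s_i/\gamma^2$, the ratio is at most
$$\gamma^2(\kappa_1+\kappa_2/2)<1.004004\times1.88195<1.89.\qquad∎$$

This completes the proof of Theorem 3.1. Lemma 3.2 gives the running time, Theorem 4.1 and Proposition 2.1 give truthfulness, and Theorem 5.1 gives the ratio.

## 6. Related Machines

We now return to the original setting of Archer and Tardos, in which $p_{ij}=p_j$. Here a constant ratio is possible without randomisation.

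**Theorem 6.1.** *For every fixed $\varepsilon>0$, there is a deterministic truthful polynomial-time mechanism for related machines with ratio $13.5+\varepsilon$.*

We use the following result of Epstein et al. [2016]. For every fixed $\delta>0$, there is a deterministic monotone polynomial-time algorithm that, given job sizes and machine speeds $\tau_i$, minimises $\sum_i(W_i/\tau_i)^2$ within a factor $1+\delta$.

*Proof.* Fix a small rational $\delta>0$, and let $\tau_i$ be the largest integer power of $1+\delta$ with $\tau_i^2\le s_i$. Let $\beta=9/4$. Put job $j$ in class $k$ if its density $d_j=w_j/p_j$ lies in $(\beta^{k-1},\beta^k]$. Run the algorithm above separately on each nonempty class, with speeds $\tau_i$.

The classes do not depend on the reports, and a machine's work in each class is monotone. Hence its total work is monotone.

Let $L_{ik}$ be the work of class $k$ on machine $i$. For any other assignment of that class, with works $L^*_{ik}$,
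$$\sum_i\frac{L_{ik}^2}{s_i}\le(1+\delta)^3\sum_i\frac{(L_{ik}^*)^2}{s_i}. \tag{6.1}$$
By (2.2), the cost on machine $i$ is $s_i^{-1}\sum_{j\le j'}p_jp_{j'}\min(d_j,d_{j'})$, where the sum is over its jobs. Put $y_k=\beta^{k/2}L_{ik}$. The sum is at most
$$\sum_{k\le k'}\beta^kL_{ik}L_{ik'}=\sum_{r\ge0}\Bigl(\frac23\Bigr)^r\sum_ky_ky_{k+r}\le3\sum_k\beta^kL_{ik}^2,$$
by the Cauchy–Schwarz inequality.

Now take $L^*$ from an optimal schedule. Counting only pairs within the same class gives
$$\mathrm{OPT}\ge\sum_{i,k}\frac{\beta^{k-1}(L^*_{ik})^2}{2s_i}.$$
Together with (6.1), this bounds the ratio by $6\beta(1+\delta)^3=13.5(1+\delta)^3$.

Finally, compare (6.1) with placing a whole class on the fastest machine. A machine receives no work if its speed is below
$$(1+\delta)^{-3}\Bigl(\frac{\min_jp_j}{\sum_jp_j}\Bigr)^2\max_ks_k.$$
Work depends only on the rounded speeds, so the integral in (2.1) is a sum of polynomially many computable terms. ∎

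Some loss is unavoidable even for randomised mechanisms. The next example is a variant of the one used by Archer and Tardos for deterministic mechanisms.

**Proposition 6.2.** *No mechanism that is truthful in expectation has ratio below $39/38$, even with two jobs and two related machines.*

*Proof.* Take jobs with $(p,w)=(1,4)$ and $(2,1)$. Machine 2 has speed 42, and machine 1 has speed either 49 or 36. The total work is 3. By monotonicity, the expected works of the faster machine in the two instances add up to at least 3. In one instance, therefore, the faster machine has expected work at least $3/2$.

In that instance, rescale time so that a unit of work takes 6 on the faster machine and 7 on the slower one. Giving the faster machine work $W=0,1,2,3$ costs at best $49,38,40,42$ respectively. Each of these is at least $36+2W$. The expected cost is thus at least 39, while $\mathrm{OPT}=38$. ∎

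## 7. Related Work

Archer and Tardos [2001] introduced truthful scheduling on related machines. They gave a randomised 3-approximation for the makespan, as well as the lower bound for weighted completion time discussed above. For the makespan, Andelman et al. [2005] and Kovács [2005] obtained deterministic constant ratios. Dhangwatnotai et al. [2011] then gave a randomised approximation scheme, and Christodoulou and Kovács [2013] gave a deterministic one. Epstein et al. [2016] extended deterministic schemes to a broad class of functions of the loads. Weighted completion time lies outside that class, since it depends on which jobs make up each load.

Nisan and Ronen [2001] studied the model in which every processing time is private. There, deterministic truthful mechanisms cannot approximate the makespan within a factor below $m$ [Christodoulou et al. 2023]. Our model allows arbitrary sizes $p_{ij}$, but each owner has only one private number.

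Without incentives, weighted completion time on related machines has an approximation scheme [Chekuri and Khanna 2001]. For unrelated machines, Skutella [2001] and Sethuraman and Squillante [1999] obtained ratio $3/2$ by independently rounding a convex quadratic program. Our program (3.1) is a layered modification of theirs. Bansal et al. [2016] first improved on $3/2$, and Tong and Xu [2026] recently reported $1.3168+\varepsilon$. The inner product representation comes from Cole et al. [2011], who used it to study selfish jobs.

Section 4 draws on the theory of markets with substitutes [Kelso and Crawford 1982]. The link between substitutes and submodularity in prices appears in Ausubel and Milgrom [2002], and Lemma 4.2 is a form of the law of aggregate demand [Hatfield and Milgrom 2005]. The comparison of minimisers is the lattice argument of Topkis [1978]. Chen et al. [2025] used substitutes in online scheduling.

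Section 5 borrows from auction theory. Comparing adjacent layers parallels the locally envy-free conditions for position auctions [Edelman et al. 2007; Varian 2007], and the subsequent summation by parts follows Myerson [1981].

## 8. Conclusion

We have shown that truthfulness costs only a constant factor when minimising total weighted completion time on machines with private speeds. The layered mechanism achieves 1.89 in expectation for arbitrary public job sizes. On related machines, a deterministic mechanism achieves $13.5+\varepsilon$.

The exact constants remain open. On related machines, the best randomised ratio lies between $39/38$ and 1.89, and the best deterministic ratio lies between $2/\sqrt3$ and 13.5. We also do not know whether a deterministic mechanism can achieve a constant ratio when sizes depend on the machine. The reduction in Section 6 does not apply there, because a job's density class can vary between machines.

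## Appendix

### A. Proof of Lemma 3.2

**Lemma 3.2.** *The assignment found in Step 1 is part of an equilibrium. The payments are finite, and both the assignment and the payments can be computed exactly in polynomial time.*

*Proof.* Step 1 minimises a convex quadratic function over a product of simplices. Its partial derivative with respect to $x_{ijh}$ is $\langle a_{ij},T_{ih}\rangle+\gamma^{-h}c_{ij}$. The optimality conditions therefore give prices $\mu$ that satisfy (3.2) on every layer with $h>\ell_{\max}-H$.

Let machine $k$ have level $\ell_{\max}$. Its top layer has width $\gamma^{\ell_{\max}}/501$. Apply (3.2) to that layer and use $\langle a_{kj},a_{kj'}\rangle\le w_jp_{kj'}$. For every $i$ and $j$,
$$\mu_j\le502\,\gamma^{-\ell_{\max}}w_j\sum_{j'}p_{kj'}\le502R\,\gamma^{-\ell_{\max}}c_{ij}\le\gamma^{H-\ell_{\max}}c_{ij}.$$
Hence $\mu_j\le\gamma^{-h}c_{ij}$ whenever $h\le\ell_{\max}-H$. Those layers are empty, so (3.2) holds on them too.

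The program has at most $mnH$ variables. Both $H$ and all $|\ell_i|$ are polynomial in the input length, so its coefficients are rationals of polynomial length. An exact optimum can be found in polynomial time [Kozlov et al. 1979].

With the other reports fixed, $W_i$ depends only on $\ell_i$, and it is zero when $\ell_i\le\max_{k\ne i}\ell_k-H$. The integral in (2.1) is thus a finite sum over the levels between this bound and the reported level. There are polynomially many such levels, and each requires one run of Step 1. ∎

### B. Proof of Lemma 4.3

**Lemma 4.3.** *Let $(x,\mu)$ be an equilibrium for the levels $\ell$. Then $\mu$ minimises $\Phi_\ell$, and $(x,\nu)$ is an equilibrium for every minimiser $\nu$.*

*Proof.* Fix $\nu\in\mathbb R^n$, and let $U_{ih}$ attain $E_i(\nu-\gamma^{-h}c_i)$. By the definition of $T_{ih}$,
$$\frac{v_h}2\|U_{ih}\|^2=\frac{v_h}2\|U_{ih}-T_{ih}\|^2+\sum_jx_{ijh}\langle a_{ij},U_{ih}\rangle-\frac{v_h}2\|T_{ih}\|^2.$$
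Summing over layers and using $\sum_{i,h}x_{ijh}=1$, we obtain
$$\Phi_\ell(\nu)+\operatorname{val}(x)=\sum_{i,h}\frac{v_h}2\|U_{ih}-T_{ih}\|^2+\sum_{i,j,h}x_{ijh}\bigl(\langle a_{ij},U_{ih}\rangle+\gamma^{-h}c_{ij}-\nu_j\bigr). \tag{B.1}$$
Every term on the right is nonnegative, so $\Phi_\ell\ge-\operatorname{val}(x)$.

By (3.2), $T_{ih}$ is feasible in the definition of $E_i(\mu-\gamma^{-h}c_i)$. Together with (3.3), this gives
$$\Phi_\ell(\mu)\le\sum_{i,h}\frac{v_h}2\|T_{ih}\|^2-\sum_j\mu_j=-\operatorname{val}(x).$$
Thus $\mu$ is a minimiser.

For any minimiser $\nu$, all terms on the right of (B.1) vanish. Hence $U_{ih}=T_{ih}$ on every layer, and the feasibility of $U_{ih}$ gives the inequalities in (3.2) for $\nu$. The vanishing of the second sum gives equality wherever $x_{ijh}>0$. ∎

### C. Proof of Lemma 5.4

**Lemma 5.4.** *Let $\kappa_2=\frac{33}{32}+\frac9{64-32\ln3}$. For all $A\in L^2(0,\infty)$, all $\theta>0$ and all bounded measurable $F:(0,1]\to L^2(0,\infty)$,*
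$$\int_0^1g(u)\langle A,F(u)\rangle\,du-\frac\theta2Q(F,F)\le\frac{\kappa_2}{2\theta}\|A\|^2.$$

*Proof.* Put $q(u)=3(u-\frac12)^+$, so that $g=(1+2u)q$. Substituting $y=u-\frac12$ gives
$$\int_0^1q=\frac38,\qquad\int_0^1(1+2u)q(u)^2\,du=9\int_0^{1/2}(2y^2+2y^3)\,dy=\frac{33}{32}.$$
Define
$$\eta=\frac{3/8}{1-\frac12\ln3},\qquad t(u)=q(u)+\frac\eta{1+2u},\qquad G(u)=t(u)A.$$
Then $\int_0^1t=\frac38+\frac\eta2\ln3=\eta$, and hence $(1+2u)t(u)-\int_0^1t=g(u)$. It follows that
$$Q(F,G)=\int_0^1g(u)\langle A,F(u)\rangle\,du$$
for every $F$. Taking $F=G$,
$$Q(G,G)=\|A\|^2\int_0^1gt=\Bigl(\frac{33}{32}+\frac{3\eta}8\Bigr)\|A\|^2=\kappa_2\|A\|^2.$$
Since $Q$ is positive semidefinite,
$$0\le Q(\theta F-G,\theta F-G)=\theta^2Q(F,F)-2\theta Q(F,G)+\kappa_2\|A\|^2.$$
Dividing by $2\theta$ proves the lemma. ∎
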